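\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\gc}{\mathbf{GC}}
\newcommand{\LieOp}{\mathbf{Lie}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ad}{\operatorname{ad}}

\title{From the pentagon equation to graph cohomology in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the upper bound in the Deligne--Drinfeld conjecture from the bottom cohomology of the Kontsevich graph complex to every degree. For each $k\geq 0$, the dimension of $H^k(\gc_2)$ in loop order $g$ is at most that of the weight $g$ part of an explicit free Lie algebra with $4k+2$ generators. For $k=0$ this is the sharp bound recently proved by OpenAI. For $k>0$ it improves the standard bound by an exponential factor. A similar inequality holds for the odd graph complex. The proof rests on a formula, valid in all degrees, which reconstructs a cocycle of the Drinfeld--Kohno complex modulo $2$ from its image modulo the square of one generator.
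\end{abstract}

\maketitle

\section{Introduction}

Many deformation problems for operads and props are governed by a single object, the Kontsevich graph complex $\gc_d$. One of the simplest is due to V.~Wolff \cite{Wo}. He considers the natural morphism
\[
i:\LieOp_d\longrightarrow \mathcal{O}_c(\LieOp_d)
\]
from the operad of shifted Lie algebras to its connected polydifferential version, and shows that the cohomology of its deformation complex is $H(\gc_d)$, up to classes of loop order one. The size of $H(\gc_d)$ is much less well understood than its role.

Let $\mathcal{H}^{k}_g(d)$ be the cohomology of $\gc_d$ in loop order $g$ carried by graphs with $g+k+1$ vertices. It depends only on the parity of $d$, and it vanishes for $k<0$ and $g\geq3$. For $d=2$ the number $k$ is the cohomological degree.

The case $k=0$ is now settled. T.~Willwacher identified $H^0(\gc_2)$ with the Grothendieck--Teichm\"uller Lie algebra $\grt$ \cite{Wi15}, and F.~Brown showed that $\grt$ contains a free Lie algebra on generators $\sigma_3,\sigma_5,\dots$ \cite{Br}. The opposite inequality of dimensions, which completes the Deligne--Drinfeld conjecture, was proved by OpenAI \cite{OAI}. Other proofs were given in \cite{Wi26,ES,Hi}. F.~Naef and T.~Willwacher then computed $\mathcal{H}^0_g(d)$ for $d$ odd \cite{NW}.

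For $k>0$ there are computations in low loop order \cite{Wi25}. The only upper bound we know in the literature for fixed $k$ and all $g$ comes from counting cochains in the Drinfeld--Kohno model (see \S\ref{sec:graphs}). Its exponential growth rate in $g$ is $k+2$.

Our main result extends the Deligne--Drinfeld inequality to all $k$. Let $\mathfrak{l}_k$ be the free Lie algebra with
\[
k \text{ generators of weight } 1,\qquad 2k+1 \text{ of weight } 2,\qquad k+1 \text{ of weight } 3,
\]
and let $\ell_k(g)$ be the dimension of its part of weight $g$, with $\ell_k(g)=0$ if $g\notin\Z$. We prove in \S\ref{sec:main} that for $g\geq 3$
\begin{equation}\label{eq:intro}
\dim \mathcal{H}^k_g(d)\leq
\begin{cases}
\ell_k(g) & \text{if $d$ is even,}\\
\ell_k(g)+\ell_k(g/2)+\ell_k(g/4)+\cdots & \text{if $d$ is odd.}
\end{cases}
\end{equation}
Both sides are at most $\lambda_k^g$, where $\lambda_k<k+2$ is the positive root of
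\begin{equation}\label{eq:lambda}
\lambda^3=k\lambda^2+(2k+1)\lambda+k+1 .
\end{equation}
The first values are $\lambda_0\approx1.325$, $\lambda_1\approx2.51$ and $\lambda_2\approx3.61$. The bound holds for all cocycles of the Drinfeld--Kohno complex. It therefore applies to the rational homotopy of long knots as well (see \S\ref{sec:appl}).

The main tool is a reconstruction formula (Proposition \ref{prop:rec}). It implies that a cocycle in any degree, written as a Lie polynomial in $t_{01},t_{12},\dots,t_{1n}$, is determined by the coefficients of the words which do not contain $t_{01}t_{01}$.

The reduction modulo $2$ and the coordinates $x^2,y,[x,y]$ are ideas of OpenAI \cite{OAI}. For three strands the reconstruction formula is due to Willwacher \cite{Wi26}. The derivations $E_k,G_k$ below generalize those of \cite{Wi26,NW}, and the ideal we divide by is suggested by the one used by B.~Enriquez and L.~Schneps \cite{ES}. Two points are new. The first is a module which works for any number of strands. The second concerns the other half of the known proofs, which uses the symmetry $\psi(x,y)=-\psi(y,x)$ of a solution of the pentagon equation. We replace it by a rotation of the cocycle equation itself, which is available in every degree.

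We state plainly what is not achieved. We prove no vanishing theorem in positive degree. In particular we do not decide whether $H^2(\gc_2)$ vanishes, or whether $\mathcal{H}^k_g(d)$ vanishes for $d$ odd and $g\gg k$. The bound \eqref{eq:intro} is sharp for $k=0$ and $d$ even, but we do not expect it to be sharp otherwise, and the gain $k+2-\lambda_k$ tends to $0$ as $k$ grows.

\section{Reminder on the Drinfeld--Kohno Lie algebras}

Fix $d\in\Z$. For a finite set $S$ of \emph{strands}, let $U_d(S)$ be the associative ring generated by elements $t_{ij}=(-1)^dt_{ji}$, for $i\neq j\in S$, of weight $1$ and of parity $d$. The relations are
\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0\qquad(i,j,k,l\text{ distinct}),
\]
where brackets are graded commutators. The Drinfeld--Kohno Lie algebra $\tk_d(S)$ is the graded Lie subalgebra of $U_d(S)\otimes\Q$ generated by the $t_{ij}$. Forgetting a strand $s$ means setting $t_{si}=0$ for all $i$.

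\begin{fact}[see \cite{CG}]\label{fact:free}
For $s\in S$, the subring $W_s\subset U_d(S)$ generated by the $t_{si}$ is free on these elements, and multiplication $W_s\otimes U_d(S\setminus s)\to U_d(S)$ is bijective. The kernel of the map $\tk_d(S)\to\tk_d(S\setminus s)$ forgetting $s$ is the free graded Lie algebra on the $t_{si}$.
\end{fact}

Put $[n]=\{0,\dots,n\}$. There are ring morphisms $\delta_s:U_d([n])\to U_d([n+1])$ for $-1\leq s\leq n+1$. The two outer ones are
\[
\delta_{-1}(t_{ij})=t_{i+1,j+1},\qquad \delta_{n+1}(t_{ij})=t_{ij}.
\]
For $0\leq s\leq n$ the morphism $\delta_s$ doubles the strand $s$. If $p:[n+1]\to[n]$ is the monotone surjection with $p(s)=p(s+1)$, then
\begin{equation}\label{eq:pull}
\delta_s(t_{ij})=\sum_{p(i')=i,\ p(j')=j}t_{i'j'} .
\end{equation}

Let $N^n\subset\tk_d([n])$ be the subspace of elements which vanish when any one strand is forgotten. With the differential $\sum_s(-1)^{s+1}\delta_s$ these spaces form the \emph{normalized Drinfeld--Kohno complex}. We write $N^n_g$ for the part of weight $g$, and $Z^n_g\subset N^n_g$ for the cocycles. For $n=2$ the cocycle equation is Drinfeld's pentagon equation.

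\section{Graph complexes and the Drinfeld--Kohno complex}\label{sec:graphs}

The complex $\gc_d$ is spanned by oriented connected graphs whose vertices are at least trivalent, and its differential splits vertices \cite{Wi15}. A graph with $v$ vertices and $e$ edges has loop order $g=e-v+1$ and degree $d(v-1)-(d-1)e$. Hence
\[
\mathcal{H}^k_g(d)=H^{k+(2-d)g}\big(\gc_d^{g\text{-loop}}\big).
\]

\begin{fact}\label{fact:graphs}
For $g\geq3$ and any $d$ there is an injection $\mathcal{H}^k_g(d)\hookrightarrow H^{k+2}(N^\bullet_g)$.
\end{fact}

This is the composition of two known maps. Attaching a hair embeds $H(\gc_d)$ into the cohomology of the complex of graphs with one hair \cite[Theorem 1]{TW}. The latter is the first Hodge summand of $H(N^\bullet)$ \cite[Proposition 9.5 and Theorem 10.1]{Tu}. See also \cite[\S6]{Wi15} for $d$ even and \cite[\S3]{NW} for $d$ odd.

By Fact \ref{fact:free}, $N^{k+2}$ is spanned by the Lie words in $k+2$ letters in which every letter occurs. So by Witt's formula, for fixed $k\geq0$,
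\begin{equation}\label{eq:trivial}
\dim N^{k+2}_g\sim (k+2)^g/g\qquad(g\to\infty).
\end{equation}
This gives the bound mentioned in the introduction. From now on $n=k+2\geq2$, and our task is to bound $\dim Z^n_g$.

\section{Reduction modulo two}

The algebra $\T(S)=U_d(S)\otimes\F$ does not depend on $d$. We keep the notation $W_s$ for the free subalgebra of $\T(S)$ generated by the $t_{si}$. In characteristic two we have $[p,[p,q]]=[p^2,q]$, and the square of a derivation is a derivation. We use both facts constantly. A \emph{restricted Lie polynomial} is an expression built from sums, brackets and squares.

\begin{lemma}\label{lem:lattice}
There is a subspace $\bar Z^n_g\subset\T([n])$ of dimension $\dim_\Q Z^n_g$ whose elements $\varphi$ have the following properties.
\begin{enumerate}
\item $\sum_{s=-1}^{n+1}\delta_s\varphi=0$.
\item For every strand $s$, the element $\varphi$ lies in $W_s$ and is a restricted Lie polynomial in the $t_{si}$. If $d$ is even it is an ordinary Lie polynomial.
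\item For all $i\neq s$, it lies in the ideal of $W_s$ generated by $t_{si}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{fact:free} the abelian group $U_d([n])$ is free. The lattice $Z^n_g\cap U_d([n])$ is saturated in it, so its image $\bar Z^n_g$ modulo $2$ has the stated dimension. The cocycle equation holds in the free abelian group $U_d([n+1])$, which gives (1).

An element of the lattice is a rational graded Lie polynomial in the $t_{si}$. It has integer coefficients as an associative polynomial, because $W_s$ is a direct summand of $U_d([n])$. It is primitive for the graded coproduct, so its reduction is primitive in a free associative $\F$-algebra, that is, a restricted Lie polynomial. For $d$ even, the free Lie ring is a direct summand of the free associative ring \cite{Re}, so the reduction is an ordinary Lie polynomial. This gives (2).

Finally, forgetting the strand $i$ acts on $W_s$ by setting $t_{si}=0$, which gives (3).
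\end{proof}

We write the generators of $W_1\subset\T([n])$ as
\[
x=t_{01},\qquad y_j=t_{1j}\quad(2\leq j\leq n).
\]
Let $\R=\F\langle A,B_j,C_j\mid 2\leq j\leq n\rangle$, where $A,B_j,C_j$ have weights $2,1,2$, and define
\[
\iota:\R\longrightarrow W_1,\qquad A\mapsto x^2,\quad B_j\mapsto y_j,\quad C_j\mapsto[x,y_j].
\]
Call $\chi\in W_1$ \emph{admissible} if it is a restricted Lie polynomial in $x$ and the $y_j$ which vanishes when all $y_j$ are set to zero.

\begin{lemma}\label{lem:abc}
\begin{enumerate}
\item The map $\iota$ is injective, and so is the induced map $\F\langle B_j,C_j\rangle\to W_1/(x^2)$.
\item An admissible $\chi$ equals $\iota(P)$, where $P$ is a restricted Lie polynomial in the elements $\ad_A^i B_j$ and $\ad_A^iC_j$, $i\geq0$. If $\chi$ is an ordinary Lie polynomial, so is $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the words of each length lexicographically, with $x$ the largest letter. The leading words of the images of the generators are $xx$, $y_j$ and $xy_j$, and none of these is a prefix of another. So distinct monomials of $\R$ have images with distinct leading words. If a monomial does not involve $A$, this leading word does not contain $xx$. This proves (1).

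Let $\mathfrak{n}$ be the restricted Lie algebra generated by the $\ad_x^iy_j$. It is stable under $\ad_x$. Hence its sum with the span of $x,x^2,x^4,\dots$ is closed under brackets and squares, and so contains all restricted Lie polynomials. Setting all $y_j=0$ shows that an admissible element lies in $\mathfrak{n}$. The same argument applies to ordinary Lie polynomials. It remains to note that $\ad_x^{2i}y_j=\iota(\ad_A^iB_j)$ and $\ad_x^{2i+1}y_j=\iota(\ad_A^iC_j)$.
\end{proof}

For admissible $\chi=\iota(P)$ we put
\[
f_\chi=P|_{A=0}\in\F\langle B_j,C_j\rangle .
\]
By Lemma \ref{lem:abc}(2), if $\alpha$ commutes with all $\beta_j$ and $\gamma_j$ in some algebra, then
\begin{equation}\label{eq:central}
P(\alpha,\beta,\gamma)=f_\chi(\beta,\gamma).
\end{equation}

\section{Reconstruction of cocycles}

By Fact \ref{fact:free}, $W_s\cong\T(S)\otimes_{\T(S\setminus s)}\F$ is a left $\T(S)$-module. The generator $t_{si}$ acts by left multiplication. A generator $t_{pq}$ with $p,q\neq s$ acts by the derivation which sends both $t_{sp}$ and $t_{sq}$ to $[t_{sp},t_{sq}]$ and kills the other generators. We write $L_r$ for left multiplication by $r$, so that $[\partial,L_r]=L_{\partial r}$ for any derivation $\partial$.

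We take $S=[n+1]$ and $s=2$. In $W_2$ put
\[
z=t_{02},\quad u=t_{12},\quad b_j=t_{2,j+1},\qquad T=z^2,\quad a=[z,u],\quad c_j=[z,b_j]\qquad(2\leq j\leq n).
\]
By Lemma \ref{lem:abc}(1), the elements $T,u,a,b_j,c_j$ freely generate a subalgebra $R\subset W_2$. Let $I\subset R$ be the ideal generated by $T$ and $u$. We identify
\[
R/I=\R,\qquad a\mapsto A,\quad b_j\mapsto B_j,\quad c_j\mapsto C_j .
\]

Let $D$ be the action of $t_{01}$. For $2\leq k\leq n$ let $E_k$ be the action of $t_{1,k+1}$, and put $G_k=[D,E_k]$. (In this section $k$ is only an index.) Thus $Dz=Du=a$ and $Db_j=0$, while $E_kz=0$ and $E_ku=E_kb_k=[u,b_k]$. These derivations preserve $R$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 & T & u & a & b_j & c_j\\ \hline
D & [T,u] & a & [T+a,u] & 0 & [a,b_j]\\
E_k & 0 & [u,b_k] & [a,b_k]+[u,c_k] & \epsilon_{jk}[u,b_k] & \epsilon_{jk}\big([a,b_k]+[u,c_k]\big)
\end{array}
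\end{equation}
Here $\epsilon_{jk}$ is the Kronecker symbol. Note that $D$ itself does not preserve $I$.

\begin{lemma}\label{lem:der}
We have $D^2(R)\subset I$. The derivations $E_k$ and $G_k$ preserve $I$, and act on $\R$ by
\begin{equation}\label{eq:EG}
\begin{array}{c|ccc}
 & A & B_j & C_j\\ \hline
E_k & [A,B_k] & 0 & \epsilon_{jk}[A,B_k]\\
G_k & [A,C_k] & \epsilon_{jk}[A,B_k] & \epsilon_{jk}[A,C_k]+[[A,B_k],B_j]
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The claims about $E_k$ are read off from \eqref{eq:table}. The values of the derivation $D^2$ on $T,u,a,b_j,c_j$ are
\[
[[T,u],u]+[T,a],\qquad [T+a,u],\qquad [[a,u],u]+[T,a],\qquad 0,\qquad [[T+a,u],b_j],
\]
and all of them lie in $I$.

Next, $G_kT=E_k[T,u]$ and $G_ku=D[u,b_k]+E_ka=[u,c_k]$ lie in $I$, so $G_k$ preserves $I$. Modulo $I$ we have
\[
DE_ka=[[T+a,u],b_k]+[a,c_k]+[u,[a,b_k]]\equiv[a,c_k],\qquad E_kDa\equiv0,
\]
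which gives $G_kA$. We also have $G_kb_j=\epsilon_{jk}D[u,b_k]=\epsilon_{jk}[a,b_k]$. Finally
\[
G_kc_j=\epsilon_{jk}DE_ka+E_k[a,b_j]\equiv\epsilon_{jk}[a,c_k]+[[a,b_k],b_j]. \qedhere
\]
\end{proof}

For $1\leq s\leq n+1$ define operators $\beta^s_j,\gamma^s_j$ on $\R$ as follows.
\begin{itemize}
\item For $s=1$, put $(\beta^1_j,\gamma^1_j)=(E_j+L_{B_j},\,G_j+L_{C_j})$ for all $j$.
\item For $s=2$, put $(\beta^2_2,\gamma^2_2)=(E_2,\,G_2+L_A)$, and $(\beta^2_j,\gamma^2_j)=(E_j,G_j)$ for $j\geq3$.
\item For $s\geq3$, put $(\beta^s_2,\gamma^s_2)=(0,L_A)$. For $j\geq3$, let $\beta^s_j$ be $E_{j-1}$, $E_{j-1}+E_j$ or $E_j$ according as $j<s$, $j=s$ or $j>s$. Define $\gamma^s_j$ in the same way with $G$ in place of $E$.
\end{itemize}

The next proposition allows the first face to be applied to a different element. This will be needed in \S\ref{sec:main}.

\begin{prop}\label{prop:rec}
Let $\chi=\iota(P)$ be admissible. Suppose that
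\begin{equation}\label{eq:mixed}
\delta_{-1}\varphi+\sum_{s=0}^{n+1}\delta_s\chi=0
\end{equation}
for some $\varphi$ in the ideal of $W_1$ generated by $x$. Then in $\R$
\begin{equation}\label{eq:rec}
P=\sum_{s=1}^{n+1}f_\chi(\beta^s,\gamma^s)(1).
\end{equation}
In particular $f_\chi=0$ implies $\chi=0$.
\end{prop}

\begin{proof}
We let \eqref{eq:mixed} act on $1\in W_2$. Denote by $X$ and $Y_j$ the operators by which $\delta_sx$ and $\delta_sy_j$ act. Then $\delta_s\chi$ acts as $P(X^2,Y_j,[X,Y_j])$. We shall see that for $s\geq0$ these three arguments preserve $R$ and $I$, so that we may compute in $\R=R/I$.

For $s=-1$ we have $\delta_{-1}x=u$ and $\delta_{-1}y_j=b_j$. Every monomial of $\varphi$ contains $x$, so $\delta_{-1}\varphi$ sends $1$ into $I$.

For $s=0$ we have $X=L_{z+u}$ and $Y_j=L_{b_j}$. Hence
\[
X^2=L_{T+a+u^2},\qquad [X,Y_j]=L_{c_j+[u,b_j]}.
\]
On $\R$ the three arguments become $L_A$, $L_{B_j}$ and $L_{C_j}$. So this term contributes $P$.

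For $s=1$ we have $X=D+L_z$ and $Y_j=E_j+L_{b_j}$. Hence
\[
X^2=D^2+L_{a+T},\qquad [X,Y_j]=G_j+L_{c_j}.
\]
By Lemma \ref{lem:der} the arguments become $L_A$, $\beta^1_j$ and $\gamma^1_j$. Since $E_jA=[A,B_j]$ and $G_jA=[A,C_j]$, the operator $L_A$ commutes with all $\beta^1_j$ and $\gamma^1_j$. By \eqref{eq:central} this term contributes $f_\chi(\beta^1,\gamma^1)(1)$.

For $s\geq2$ we have $X=D$, so $X^2$ acts as zero on $\R$. Each $\delta_sy_j$ is a sum of generators $t_{1l}$ with $l\geq2$. The generator $t_{12}$ acts as $L_u$. This is zero on $\R$, while $[D,L_u]=L_a$ acts as $L_A$. The generator $t_{1,k+1}$ acts as $E_k$, and its bracket with $D$ as $G_k$. By \eqref{eq:pull}, $Y_j$ and $[X,Y_j]$ therefore act on $\R$ as $\beta^s_j$ and $\gamma^s_j$. So this term contributes $f_\chi(\beta^s,\gamma^s)(1)$.

Adding up the contributions gives \eqref{eq:rec}.
\end{proof}

\begin{ex}
Let $n=2$ and $\chi=\varphi=[x+y,[x,y]]$, the reduction of $\sigma_3$. Then $f_\chi=[B,C]$. The three terms of \eqref{eq:rec} are $[B,C]$, $[A,B]$ and $0$. Their sum is indeed $P=[A,B]+[B,C]$.
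\end{ex}

\begin{cor}
For $n\geq2$ and any $d$, a nonzero rational cocycle in $N^n$ has a nonzero coefficient on some word in $x,y_2,\dots,y_n$ which does not contain $xx$.
\end{cor}

\begin{proof}
We may assume that the cocycle is homogeneous. Scale it so that its coefficients are coprime integers, and let $\varphi\neq0$ be its reduction modulo $2$. By Lemma \ref{lem:lattice}, Proposition \ref{prop:rec} applies with $\chi=\varphi$, so $f_\varphi\neq0$. By Lemma \ref{lem:abc}(1), $\varphi$ does not lie in the ideal $(x^2)$.
\end{proof}

If we only want to recover $\chi$ modulo $y_2^2$, a smaller part of $f_\chi$ suffices.

\begin{prop}\label{prop:half}
Under the hypotheses of Proposition \ref{prop:rec}, suppose that $f_\chi$ lies in the ideal generated by $B_2^2$. Then $\chi$ lies in the ideal of $W_1$ generated by $y_2^2$.
\end{prop}

\begin{proof}
Write $B=B_2$ and $C=C_2$, and let $\mathfrak{a}\subset\R$ be the ideal generated by $B^2$ and $[B,C]$. From \eqref{eq:EG} we get
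\begin{align*}
E_k(B^2)&=0, & E_k[B,C]&=\epsilon_{k2}[A,B^2],\\
G_k(B^2)&=\epsilon_{k2}[A,B^2], & G_k[B,C]&=\epsilon_{k2}[A,[B,C]]+[[A,B_k],B^2].
\end{align*}
So all the operators $\beta^s_j$ and $\gamma^s_j$ act on $\R/\mathfrak{a}$.

The derivation $E_2^2$ sends $A$ and $C$ to $[A,B^2]$ and kills the other generators. It is therefore zero on $\R/\mathfrak{a}$. Since $E_2B=0$, the same holds for $(E_2+L_B)^2=E_2^2+L_{B^2}$. Now $\beta^s_2$ is one of $E_2+L_B$, $E_2$ and $0$. Hence $(\beta_2^s)^2=0$ on $\R/\mathfrak{a}$ for every $s$.

It follows that each $f_\chi(\beta^s,\gamma^s)$ is zero on $\R/\mathfrak{a}$, and \eqref{eq:rec} gives $P\in\mathfrak{a}$. Finally, $\iota(B^2)=y_2^2$ and $\iota([B,C])=[x,y_2^2]$.
\end{proof}

\section{The Deligne--Drinfeld inequality in all degrees}\label{sec:main}

Proposition \ref{prop:rec} recovers a cocycle from its class modulo $t_{01}^2$, while Proposition \ref{prop:half} recovers a class modulo $t_{12}^2$. To combine them we rotate the strands.

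Adjoin a strand $\infty$ to $[n]$, and put $t_{i\infty}=\sum_{j\in[n]\setminus i}t_{ij}$ in $\T([n])$. Then for indices in $[n]\cup\{\infty\}$ we have
\begin{equation}\label{eq:sphere}
\sum_{j\neq i}t_{ij}=0,\qquad [t_{ij},t_{pq}]=0\quad(i,j,p,q\text{ distinct}).
\end{equation}
The first relation holds for $i=\infty$ because each generator occurs twice in the sum. Conversely, \eqref{eq:sphere} implies the three-term relations, as one sees by bracketing $t_{ij}$ with $\sum_q t_{pq}$. So \eqref{eq:sphere} is a presentation of $\T([n])$, and the permutations of $[n]\cup\{\infty\}$ act on $\T([n])$. Let $\tau$ be the automorphism given by the rotation
\[
0\mapsto1\mapsto\cdots\mapsto n\mapsto\infty\mapsto0 .
\]

\begin{lemma}\label{lem:rot}
We have $\tau\delta_s=\delta_{s+1}\tau$ for $-1\leq s\leq n$, and $\tau\delta_{n+1}=\delta_{-1}$.
\end{lemma}

\begin{proof}
Each $\delta_s$ is given by \eqref{eq:pull} for a surjection $p_s:[n+1]\cup\{\infty\}\to[n]\cup\{\infty\}$ which fixes $\infty$, respects the cyclic order, and merges two adjacent points. The merged pair is $(\infty,0)$ for $s=-1$, it is $(s,s+1)$ for $0\leq s\leq n$, and it is $(n+1,\infty)$ for $s=n+1$. Formula \eqref{eq:pull} remains valid for the generators $t_{i\infty}$, because in characteristic two it respects the linear relations \eqref{eq:sphere}.

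The lemma follows from the identities of maps of sets $\tau p_s=p_{s+1}\tau$ for $s\leq n$, and $p_{n+1}=p_{-1}\tau$.
\end{proof}

Let $\varphi\in\bar Z^n_g$. By Lemma \ref{lem:lattice}, $\varphi$ is a restricted Lie polynomial in $W_0$ and lies in the ideal generated by $t_{01}$. The rotation maps the generators $t_{01},\dots,t_{0n}$ of $W_0$ to
\[
y_2,\ \dots,\ y_n,\ \ x+y_2+\dots+y_n .
\]
Hence $\tau\varphi$ is admissible, and it is an ordinary Lie polynomial if $d$ is even. We obtain a weight preserving linear map
\[
\Phi:\bar Z^n_g\longrightarrow Q:=\F\langle B_j,C_j\rangle/(B_2^2),\qquad \varphi\longmapsto f_{\tau\varphi}\bmod (B_2^2).
\]

\begin{thm}\label{thm:main}
Let $k\geq0$, $n=k+2$ and $g\geq2$. The map $\Phi$ is injective, and
\[
\dim Z^{k+2}_g\leq
\begin{cases}
\ell_k(g) & \text{if $d$ is even,}\\
\sum_{i\geq0}\ell_k(g/2^i) & \text{if $d$ is odd.}
\end{cases}
\]
In both cases the right-hand side is at most $\lambda_k^g$, and $\lambda_k<k+2$.
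\end{thm}

\begin{proof}
Suppose $\Phi(\varphi)=0$. Applying $\tau$ to the cocycle equation and using Lemma \ref{lem:rot}, we get
\[
\delta_{-1}\varphi+\sum_{s=0}^{n+1}\delta_s(\tau\varphi)=0 .
\]
So Proposition \ref{prop:half} applies to $\chi=\tau\varphi$, and shows that $\tau\varphi$ lies in the ideal generated by $t_{12}^2$. Rotating back, $\varphi$ lies in the two-sided ideal of $\T([n])$ generated by $t_{01}^2=x^2$.

The action of $\T([n])$ on $W_1$ preserves the ideal $(x^2)\subset W_1$. Indeed, $t_{0j}$ sends $x^2$ to $[x^2,y_j]$ for $j\geq2$, and the other derivations kill $x$. On the module $W_1/(x^2)$ the element $x^2$ acts as zero, hence so does $\varphi$. Applying $\varphi$ to $1$ shows that $\varphi\in(x^2)\subset W_1$. By Lemma \ref{lem:abc}(1) we get $f_\varphi=0$. Proposition \ref{prop:rec}, now with $\chi=\varphi$, gives $\varphi=0$. So $\Phi$ is injective.

By Lemma \ref{lem:abc}(2), the image of $\Phi$ lies in the Lie subalgebra of $Q$ generated by the $B_j$ and $C_j$ if $d$ is even. If $d$ is odd, it lies in the restricted Lie subalgebra which they generate. Consider the elements
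\begin{equation}\label{eq:gens}
B_j,\ [B_2,B_j]\quad(3\leq j\leq n),\qquad\qquad C_j,\ [B_2,C_j]\quad(2\leq j\leq n).
\end{equation}
There are $k$ of weight $1$, $2k+1$ of weight $2$ and $k+1$ of weight $3$. Let $\mathfrak{h}$ be the Lie subalgebra of $Q$ which they generate if $d$ is even, and the restricted one if $d$ is odd.

In $Q$ we have $B_2^2=0$, so $\ad_{B_2}^2=0$ and $\mathfrak{h}$ is stable under $\ad_{B_2}$. Hence $\F B_2+\mathfrak{h}$ is closed under brackets, and under squares if $d$ is odd. It therefore contains the image of $\Phi$. Since $g\geq2$, that image lies in $\mathfrak{h}$.

The free Lie algebra on \eqref{eq:gens} has dimension $\ell_k(g)$ in weight $g$. The free restricted Lie algebra has a basis consisting of the $2^i$-th powers of a basis of the free Lie algebra. This proves the two inequalities.

Both free Lie algebras embed in the free associative algebra on \eqref{eq:gens}. Its dimensions $w_g$ satisfy $w_0=1$, $w_g=0$ for $g<0$, and
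\[
w_g=kw_{g-1}+(2k+1)w_{g-2}+(k+1)w_{g-3}\qquad(g\geq1).
\]
So $w_g\leq\lambda_k^g$ by induction. Equation \eqref{eq:lambda} has a unique positive root, and at $\lambda=k+2$ its left side exceeds its right side by $2k+5$. Hence $\lambda_k<k+2$.
\end{proof}

Together with Fact \ref{fact:graphs} this gives the result stated in the introduction.

\begin{cor}\label{cor:gc}
The inequalities \eqref{eq:intro} hold for all $k\geq0$ and $g\geq3$. In particular $\dim\mathcal{H}^k_g(d)\leq\lambda_k^g$.
\end{cor}

\begin{rem}
The Lie algebra $\mathfrak{l}_0$ is free on two generators $\xi_2,\xi_3$ of weights $2$ and $3$. By Lazard elimination, its part of weight at least $3$ is free on the elements $\ad_{\xi_2}^i\xi_3$, of weights $3,5,7,\dots$. So the case $k=0$, $d=2$ of Corollary \ref{cor:gc} is the inequality of \cite{OAI}, and it is an equality by \cite{Br}.
\end{rem}

\begin{rem}
By \eqref{eq:trivial} and Theorem \ref{thm:main}, in each fixed degree the kernel of the differential is an exponentially small fraction of $N^{k+2}_g$. For $k\geq1$ the coboundaries in $N^{k+2}_g$ therefore have dimension asymptotic to $(k+1)^g/g$. Thus the growth rate of the cocycles lies between $k+1$ and $\lambda_k$. A bound on the cohomology with a rate below $k+1$ would have to take the coboundaries into account.
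\end{rem}

\section{On the deformation complex of the map $i$, and two other applications}\label{sec:appl}

By \cite{Wo}, the cohomology of $\mathbf{Def}(\LieOp_d\xrightarrow{\,i\,}\mathcal{O}_c(\LieOp_d))$ is the sum of $H(\gc_d)$ and of classes of loop order one. Corollary \ref{cor:gc} therefore has the following form.

\begin{cor}
For $g\geq3$ and $k\geq0$, the cohomology of the deformation complex of $i$ in loop order $g$ and degree $k+(2-d)g$ satisfies the bound \eqref{eq:intro}.
\end{cor}

M.~Chan, S.~Galatius and S.~Payne showed that the top weight part $\mathrm{gr}^W_{6g-6}H^{4g-6-k}(\mathcal{M}_g;\Q)$ of the cohomology of the moduli space of curves is dual to $\mathcal{H}^k_g(2)$ \cite{CGP}.

\begin{cor}
For $g\geq3$ and $k\geq0$ we have $\dim\mathrm{gr}^W_{6g-6}H^{4g-6-k}(\mathcal{M}_g;\Q)\leq\ell_k(g)$.
\end{cor}

Finally, let $d\geq4$. The rational homotopy of the space of long knots in $\mathbb{R}^d$ modulo immersions is the whole cohomology of $N^\bullet$ \cite{ALTV}. The summand $H^n(N^\bullet_g)$ contributes to the homotopy group of degree $(d-2)g-n$, and $g$ is called its complexity. Theorem \ref{thm:main} bounds all Hodge summands at once.

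\begin{cor}
Let $d\geq4$, $g\geq2$ and $k\geq0$. The complexity $g$ summand of the rational homotopy group of degree $(d-2)g-k-2$ of this space has dimension at most $\lambda_k^g$.
\end{cor}

\end{document}
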